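\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the Local and Global Injectivity of the Monodromy Map\\ for Polynomial Opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the map sending a polynomial $p$ of degree $d$ to the Stokes data of the equation $y^{(n)}=py$. Alley proved that it is an immersion when $n$ divides $d$. We prove that it is an immersion for all $n$ and $d$, even when the normalization of the Stokes data is forgotten, and we extend this to non-cyclic opers and to all simple Lie groups. We then ask whether the map is an embedding. For $n\geq 3$ and $d\leq n$ it is a closed embedding. For $n=3$ this bound is sharp: in every degree $d\geq 4$ there are infinitely many pairs of distinct cyclic opers with equivalent Stokes data, and the map is not proper. The pairs are found near large Chebyshev polynomials.
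\end{abstract}

\section{Introduction}

The subject of this paper is the monodromy of the differential equation
\begin{equation}\label{ode}
y^{(n)}-py=0,
\end{equation}
where $p$ is a polynomial of degree $d\geq 2$, and of its analogues for other simple Lie groups. Geometrically, \eqref{ode} is a cyclic $\SL(n,\C)$-oper on the Riemann sphere whose only pole is at infinity. Its solutions are entire, so all of its monodromy lies in the Stokes phenomenon at that pole.

After an affine change of variable, $p$ belongs to the space
$$
\cP_{n,d}=\{z^d+c_{d-2}z^{d-2}+\dots+c_0\}\cong\C^{d-1}.
$$
The Stokes factors of \eqref{ode}, which we recall in Section \ref{stokes}, define the holomorphic \emph{monodromy map}
$$
\nu:\cP_{n,d}\to\SL(n,\C)^L,\qquad p\mapsto(K_1,\dots,K_L).
$$
A change in the normalization of the solutions at infinity conjugates all the $K_m$ by an element of a group $T$ of diagonal matrices. C.~L.~Alley \cite{alley} proved that $\nu$ is an immersion if $n$ divides $d$. Our first result removes this hypothesis and strengthens the conclusion.

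\begin{theorem}\label{cyclic}
For all $n\geq2$ and $d\geq2$, the map $\nu$ is a holomorphic immersion. Moreover, $d\nu$ sends no non-zero vector to a vector tangent to a $T$-orbit.
\end{theorem}

Neither the cyclic form nor the group $\SL(n,\C)$ is essential. Let $\g$ be a simple Lie algebra with exponents $m_1,\dots,m_\ell$ and Coxeter number $h$. A polynomial $\g$-oper is a system $Y'=AY$ with $A=f+\sum_j q_j(z)e_j$, where $f+\sum_j\C e_j$ is Kostant's slice and $e_\ell$ is a highest root vector. We write $\Op_\kappa$ for the space of such opers with $\deg q_j\leq\kappa(m_j+1)$ and regular semisimple leading part. Precise definitions are in Sections \ref{stokes} and \ref{iso}.

\begin{theorem}\label{general}
\textup{(a)} Let $d\geq 2$ and $\kappa=d/h$. In the affine space of opers
$$
A=f+z^de_\ell+\sum_j r_j(z)e_j,\qquad \deg r_j\leq d-2,\quad \deg r_j<\kappa(m_j+1),
$$
no non-zero tangent vector is infinitesimally isomonodromic.

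\textup{(b)} If $\kappa>1$, a tangent vector to $\Op_\kappa$ is infinitesimally isomonodromic if and only if it is induced by an infinitesimal affine change of $z$.
\end{theorem}

The natural next question is whether $\nu$ is an embedding. For $n=2$ it is not in general. For $n\geq3$ the space of Stokes data has at least twice the dimension of $\cP_{n,d}$, and in low degree the answer is positive.

\begin{theorem}\label{low}
If $n\geq3$ and $d\leq n$, then $\nu$ is a closed embedding. More strongly, distinct polynomials never have $T$-conjugate Stokes data, and a sequence in $\cP_{n,d}$ is bounded if its Stokes data are bounded after conjugation by elements of $T$.
\end{theorem}

Our last result shows that for third order equations both conclusions fail in every higher degree.

\begin{theorem}\label{double}
Let $d\geq4$. There are sequences $p_N\neq\tilde p_N$ in $\cP_{3,d}$, tending to infinity, such that $\nu(p_N)$ and $\nu(\tilde p_N)$ are $T$-conjugate and are bounded after conjugation by elements of $T$. If $d\not\equiv3\pmod 6$, then in fact $\nu(p_N)=\nu(\tilde p_N)$, and this sequence is bounded.
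\end{theorem}

Thus for $n=3$ the monodromy map is injective modulo $T$ if and only if $d\leq3$. Taking $6\mid d$ shows that the immersion of \cite{alley} is in general neither injective nor proper. We do not decide whether $\nu$ is an embedding when $d>n\geq4$, or whether the conjugation by $T$ in Theorem \ref{double} can be avoided when $d\equiv3\pmod6$.

The proofs are organized as follows. As in \cite{alley}, the starting point for the local results is the criterion of M.~Jimbo, T.~Miwa, and K.~Ueno \cite{jmu}: an isomonodromic vector $\dot A$ gives a polynomial solution of
\begin{equation}\label{jmu}
\Omega'=\dot A+[A,\Omega].
\end{equation}
Section \ref{iso} proves this in the generality we need. In Section \ref{local} we pair \eqref{jmu} with the gradients of the invariant polynomials and read off leading terms. This replaces the analysis of structure constants in \cite{alley}. Theorem \ref{low} is proved in Section \ref{lowsec}. For Theorem \ref{double}, we arrange the Stokes data in a frieze (Section \ref{frieze}) and compute two of its columns asymptotically (Section \ref{wkb}). In Section \ref{final} a fixed point argument produces polynomials whose frieze has a reflection symmetry that the polynomial itself lacks.

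The case $n=2$ has a long history. There Theorem \ref{cyclic} goes back to I.~Bakken \cite{bakken}, following Y.~Sibuya \cite{sibuya}, and the failure of injectivity is part of R.~Nevanlinna's theory \cite{nevanlinna}. Local injectivity was extended to meromorphic projective structures on other surfaces by S.~Gupta and M.~Mj \cite{gm} and by T.~S\'erandour \cite{serandour}. For holomorphic $G$-opers on closed surfaces, the analogue of Theorem \ref{general} is due to A.~Sanders \cite{sanders}. Theorem \ref{low} is an analogue of the embedding theorem for opers on a fixed closed surface (see \cite{bd,sanders}). It concerns the range where the irregular type is constant, and may not surprise experts. The identities in Section \ref{frieze} are known: they are the $T$-system of the ODE/IM correspondence \cite{dt,ikks}, and they define a $2$-frieze in the sense of S.~Morier-Genoud, V.~Ovsienko, and S.~Tabachnikov \cite{mot}. See also J.~Dou\c{c}ot and A.~Hohl \cite{dh} on Stokes data and friezes. The estimate in Section \ref{wkb} uses the classical WKB method \cite{fedoryuk}. To our knowledge, the use of these tools to produce opers with equal Stokes data is new.

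\section{The Stokes Phenomenon}\label{stokes}

We begin with the classical theory of \eqref{ode}, written as a system for $(y,y',\dots,y^{(n-1)})$. Put
$$
\kappa=\frac dn,\quad \zeta=e^{2\pi i/n},\quad \Delta=\diag(\zeta^k),\quad F=(\zeta^{jk}),\quad \rho=\diag\Big(j-\frac{n-1}2\Big),
$$
where $0\leq j,k<n$. We work on the universal cover of a punctured neighborhood of infinity. Expand $p^{1/n}=z^\kappa+\cdots$ in descending powers of $z$, and let $\mu$ be the coefficient of $z^{-1}$. Note that $\mu=0$ unless $n\mid d$. Let $S$ be the termwise primitive of this series, in which $\mu z^{-1}$ contributes $\mu\log z$.

An \emph{anti-Stokes ray} is a ray on which $(\zeta^j-\zeta^k)z^{1+\kappa}<0$ for some $j\neq k$. Let $L$ be the number of such rays in one turn. The sectors between consecutive ones are denoted $\Sect_m$, $m\in\Z$. The $m$th \emph{supersector} is $\Sect_m$ widened by $\pi/(2+2\kappa)$ on each side.

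\begin{proposition}[see \cite{wasow,bjl,boalch}]\label{canonical}
For each $m$ there is a unique fundamental solution $\Phi_m$ with
$$
\Phi_m(z)=z^{\kappa\rho}\,(F+o(1))\,e^{S(z)\Delta}\qquad(z\to\infty)
$$
on closed subsectors of the $m$th supersector. It depends holomorphically on $p$. The Stokes factor $K_m=\Phi_{m+1}^{-1}\Phi_m$ is unipotent, and $K_m-I$ has non-zero entries only in positions $(j,k)$ with $(\zeta^j-\zeta^k)z^{1+\kappa}<0$ on the ray separating $\Sect_m$ from $\Sect_{m+1}$.
\end{proposition}

When $n\nmid d$, one applies the cited results in the variable $z^{1/n}$. One turn around infinity multiplies $z^{\kappa\rho}Fe^{S\Delta}$ on the right by the \emph{formal monodromy} $\widehat M$. This is the product of a fixed permutation matrix, a fixed scalar of modulus one, and $e^{2\pi i\mu\Delta}$. Hence $\Phi_{m+L}=\Phi_m\widehat M$ and $K_L\cdots K_1=\widehat M^{-1}$. We let $T\subset\SL(n,\C)$ be the group of diagonal matrices commuting with $\widehat M$. When $n\mid d$, it consists of all diagonal matrices in $\SL(n,\C)$. In that case the Stokes matrices used in \cite{alley} are products of consecutive $K_m$ from which the factors can be recovered holomorphically, so our $\nu$ is equivalent to the map studied there.

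Now let $G$ be a connected complex simple Lie group with Lie algebra $\g$ and Killing form $(\cdot,\cdot)$. Fix a principal $\mathfrak{sl}_2$-triple $(e,2\rho,f)$, and let $\g_i$ be the $i$-eigenspace of $\mathrm{ad}\,\rho$. The centralizer of $e$ has a basis $e_j\in\g_{m_j}$, where $1=m_1<m_2\leq\dots\leq m_\ell=h-1$.

\begin{definition}
Let $\kappa>0$ be rational, and let $A=f+\sum_jq_je_j$, where $q_j$ is a polynomial of degree at most $\kappa(m_j+1)$. The \emph{leading part} $A_0$ is obtained by keeping in each $q_j$ only the term of degree $\kappa(m_j+1)$, if there is one. We let $\Op_\kappa$ be the set of such $A$ for which $A_0(1)$ is regular semisimple.
\end{definition}

The element $f+e_\ell$ is regular semisimple \cite{kostant59}, so the opers in Theorem \ref{general}(a) lie in $\Op_{d/h}$. For $\mathfrak{sl}(n,\C)$ we take $\rho$ as above, $f$ the matrix with ones on the superdiagonal, and $e_\ell=E_{n1}$. Then \eqref{ode} corresponds to $A=f+pe_\ell$.

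Let $Y:\C\to G$ be the solution of $Y'=AY$ with $Y(0)=1$. For a direction $\theta$, put $\Lambda=e^{i(1+\kappa)\theta}A_0(1)$ and let $\mathfrak t$ be the centralizer of $\Lambda$. We call $\theta$ \emph{admissible} if $\Re\alpha(\Lambda)\neq0$ for every root $\alpha$ of $\mathfrak t$. This excludes finitely many directions in each turn. We parametrize the ray $\arg z=\theta$ by $s=|z|^{1+\kappa}/(1+\kappa)$.

\begin{lemma}\label{ray}
Let $\theta$ be admissible for $A$. There is an $s_0$ such that, for every oper near $A$ in $\Op_\kappa$, the solution $Y$ has the form
\begin{equation}\label{rayform}
Y=z^{\kappa\rho}\,e^{\Xi(s)}\exp\Big(\int_{s_0}^s(\Lambda+H)\Big)\,c\qquad(s\geq s_0)
\end{equation}
on the ray. Here $c\in G$, and $\Xi$ and $H$ are small bounded continuous functions with values in $\g$ and $\mathfrak t$ respectively. All three depend holomorphically on the oper, the functions in the supremum norm.
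\end{lemma}

\begin{proof}
The function $z^{-\kappa\rho}Y$ satisfies an equation in $s$ with coefficient $\Lambda+R(s)$. If $s_0$ is large and the oper is near $A$, then $R$ is uniformly small on $[s_0,\infty)$, and it is an affine function of the oper. We must solve
$$
(e^\Xi)'e^{-\Xi}+\Ad(e^\Xi)(\Lambda+H)-\Lambda=R.
$$
The left side is a holomorphic map from $C^1_b(\mathfrak t^\perp)\times C_b(\mathfrak t)$ to $C_b(\g)$, where the subscript denotes bounded functions on the half-line. Its derivative at the origin is $(\Xi,H)\mapsto\Xi'-[\Lambda,\Xi]+H$. This has a bounded right inverse: solve $x'-\alpha(\Lambda)x=r$ by integrating from $s_0$ if $\Re\alpha(\Lambda)<0$, and from $\infty$ otherwise. The implicit function theorem gives a holomorphic solution $(\Xi,H)$ for $R$ in a ball whose radius does not depend on $s_0$. The constant $c$ is determined by evaluating at $s_0$.
\end{proof}

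\section{The Monodromy Map and Isomonodromic Deformations}\label{iso}

For a general group we record the Stokes data as a collection of flags, a point of view due to Deligne and Malgrange (see \cite{boalchtop}).

\begin{definition}
For admissible $\theta$, the \emph{Stokes flag} $\mathfrak b_\theta$ is the set of $\xi\in\g$ such that $\Ad(Y(z))\xi$ grows at most polynomially on the ray $\arg z=\theta$.
\end{definition}

Let $\mathfrak b$ be the sum of $\mathfrak t$ and the root spaces with $\Re\alpha(\Lambda)<0$. By \eqref{rayform}, $\mathfrak b_\theta=\Ad(c^{-1})\mathfrak b$. So $\mathfrak b_\theta$ is a Borel subalgebra, and it depends holomorphically on the oper.

Choose a finite set $\Theta$ of admissible directions which cuts the plane into sectors of angle less than $\pi/(1+\kappa)$. We call $\dot A\in T_A\Op_\kappa$ \emph{infinitesimally isomonodromic} if the derivative of $(\mathfrak b_\theta)_{\theta\in\Theta}$ in the direction $\dot A$ is tangent to the $G$-orbit of this tuple. The following form of the Jimbo--Miwa--Ueno criterion shows in particular that the choice of $\Theta$ does not matter.

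\begin{proposition}\label{criterion}
A vector $\dot A$ is infinitesimally isomonodromic if and only if \eqref{jmu} has a polynomial solution $\Omega:\C\to\g$.
\end{proposition}

\begin{proof}
Let $A_t=A+t\dot A$, and let a dot denote $\partial_t$ at $t=0$. The solutions of \eqref{jmu} are the entire functions
$$
\Omega_\xi=\dot YY^{-1}+\Ad(Y)\xi,\qquad\xi\in\g.
$$
The coefficient in the equation for $z^{-\kappa\rho}Y_t$ is $O(|z|^\kappa)$ uniformly for small $t$. So Gronwall's inequality and Cauchy's estimate in $t$ show that $\Omega_\xi$ has order at most $1+\kappa$. By the Phragm\'en--Lindel\"of theorem, $\Omega_\xi$ is a polynomial if and only if it grows polynomially on each ray of $\Theta$.

On such a ray, differentiating \eqref{rayform} shows that $\Omega_\xi$ equals $\Ad(Y)(c^{-1}\dot c+\xi)$ up to a term of polynomial growth. Thus $\Omega_\xi$ grows polynomially there if and only if $c^{-1}\dot c+\xi\in\mathfrak b_\theta$. This says exactly that $\Ad(e^{-t\xi})\mathfrak b_\theta(A_t)$ is constant to first order in $t$.
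\end{proof}

\section{Proofs of Theorems \ref{cyclic} and \ref{general}}\label{local}

We use the following results of B.~Kostant \cite{kostant63}. Every element $x=f+\sum_jq_je_j$ is regular. There are invariant polynomials $I_j$ on $\g$, homogeneous of degree $m_j+1$, with $I_j(x)=q_j$ for all such $x$. Their gradients $g_j(x)$ with respect to the Killing form are a basis of the centralizer of $x$, which is abelian. In particular,
\begin{equation}\label{dual}
[x,g_j(x)]=0,\qquad (g_j(x),e_k)=\delta_{jk}.
\end{equation}

Grade $\g[z]$ by giving $z^a\xi$, for $\xi\in\g_i$, the \emph{weight} $a-\kappa i$. The weight of an arbitrary element is the largest weight occurring in it, and its component of that weight is its \emph{top part}. Brackets add weights, and the Killing pairing of homogeneous elements of weights $w$ and $w'$ is a multiple of $z^{w+w'}$. An oper $A\in\Op_\kappa$ has weight $\kappa$ and top part $A_0$. Since $g_j$ is equivariant and homogeneous of degree $m_j$, the polynomial $g_j(A)$ has weight $\kappa m_j$ and top part $g_j(A_0)$.

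\begin{lemma}\label{top}
Let $\dot A=\sum_j\dot q_je_j$, and let $\Omega\neq0$ be a polynomial solution of \eqref{jmu}, with weight $w$ and top part $\Omega_0$. Then
$$
\Omega_0=\sum_j\phi_j\,g_j(A_0),
$$
where each $\phi_j$ is zero or a monomial of degree $w-\kappa m_j\geq 0$. Moreover, for some $k$ the monomial $\psi_k=(\Omega_0,g_k(A_0))$, of degree $w+\kappa m_k$, is non-zero, and $w\psi_k/z$ is the leading term of $\dot q_k$.
\end{lemma}

\begin{proof}
The component of weight $w+\kappa$ of \eqref{jmu} shows that $[A_0,\Omega_0]$ is a combination of the $e_k$. Pairing with $g_j(A_0)$ and using \eqref{dual}, we find $[A_0,\Omega_0]=0$. This gives the first claim, with $\phi_j=(\Omega_0,e_j)$. In particular $w>0$.

Next, pair \eqref{jmu} with $g_k(A)$. By \eqref{dual},
$$
\dot q_k=(\Omega',g_k(A)).
$$
The right side equals $(\Omega_0',g_k(A_0))$ plus terms of degree less than $w-1+\kappa m_k$. By homogeneity, $z\Omega_0'=w\Omega_0+\kappa[\rho,\Omega_0]$. Also
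$$
([\rho,\Omega_0],g_k(A_0))=(\rho,[\Omega_0,g_k(A_0)])=0,
$$
because the centralizer of $A_0$ is abelian. Hence $(\Omega_0',g_k(A_0))=w\psi_k/z$. Finally, the centralizer of $A_0(1)$ is a Cartan subalgebra, on which the Killing form is non-degenerate. So some $\psi_k$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\dot A\neq0$ be infinitesimally isomonodromic. By Proposition \ref{criterion} there is a polynomial solution $\Omega$ of \eqref{jmu}, necessarily non-zero.

(a) Here $A_0=f+z^de_\ell$, so $(g_j(A_0),g_k(A_0))$ is a polynomial in $z^d$. It vanishes at $z=0$, because $g_j(f)\in\g_{-m_j}$ and $g_k(f)\in\g_{-m_k}$ are orthogonal. Therefore $z^d$ divides $\psi_k$, and Lemma \ref{top} gives $\deg\dot q_k\geq d-1$ for some $k$. This is a contradiction.

(b) Translations and dilations of $z$ induce the vectors $\dot q_j=q_j'$ and $\dot q_j=zq_j'+(m_j+1)q_j$. For these, \eqref{jmu} is solved by $\Omega=A$ and $\Omega=zA+\rho$ respectively, so they are infinitesimally isomonodromic.

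Conversely, Lemma \ref{top} and the bound $\deg\dot q_k\leq\kappa(m_k+1)$ give $w\leq1+\kappa<2\kappa$. So only $\phi_1$ is non-zero, and its degree is at most $1$. Since $g_1(A_0)$ is a multiple of $A_0$, the top part $\Omega_0$ is a multiple of $zA_0$ or of $A_0$. Subtracting a multiple of the corresponding solution above lowers the weight. After at most two such steps we reach $\Omega=0$, and hence $\dot A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
For an admissible $\theta$ in $\Sect_m$, Proposition \ref{canonical} gives $\mathfrak b_\theta=\Ad(\Phi_m(0))\mathfrak b'$, where $\mathfrak b'$ is a Borel subalgebra containing the diagonal matrices and independent of $p$. The matrix $\Phi_1(0)^{-1}\Phi_m(0)$ is a product of inverses of Stokes factors. So if $d\nu(\dot p)$ is tangent to a $T$-orbit, then $\dot p\,e_\ell$ is infinitesimally isomonodromic. Theorem \ref{general}(a) gives $\dot p=0$.
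\end{proof}

\section{Proof of Theorem \ref{low}}\label{lowsec}

Let $n\geq3$ and $d\leq n$. Then
$$
S=S_0+o(1),\qquad S_0=\frac{z^{1+\kappa}}{1+\kappa}+\mu\log z,
$$
and $\mu=0$ unless $d=n$. The $T$-conjugacy class of $\nu(p)$ determines $\widehat M$, and hence determines the numbers $e^{2\pi i\zeta^k\mu}$. Since $\zeta\notin\R$, these numbers determine $\mu$, and $\mu$ is bounded if they and their inverses are bounded.

\begin{proof}[Proof of Theorem \ref{low}]
Suppose first that $\nu(\tilde p)=t\,\nu(p)\,t^{-1}$ with $t\in T$. Then $\tilde\mu=\mu$, and the entire function $M=\tilde\Phi_mt\Phi_m^{-1}$ does not depend on $m$. By Proposition \ref{canonical}, $z^{-\kappa\rho}Mz^{\kappa\rho}$ is bounded near infinity. Thus $M_{1j}=O(|z|^{-(j-1)\kappa})$, and by Liouville's theorem the first row of $M$ is a non-zero constant multiple of $(1,0,\dots,0)$. The first rows of $\tilde\Phi_mt$ and $\Phi_m$ are therefore proportional. So the two equations have the same solutions, and $\tilde p=p$.

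Now consider a sequence of polynomials for which, after replacing the $\Phi_m$ by $\Phi_mt$ with suitable $t\in T$, the Stokes factors are bounded. Then $\mu$ is bounded. Let $\mathbf y_m$ be the first row of $\Phi_m$, and put
$$
\mathbf h_m=z^{(n-1)\kappa/2}\,\mathbf y_m\,e^{-S_0\Delta}.
$$
Let $\beta_m$ be the bisector of $\Sect_m$, so that $\beta_{m+1}-\beta_m=\beta:=\pi/(n+d)$. For each polynomial, $\mathbf h_m$ is bounded near infinity in the sector $|\arg z-\beta_m|\leq\beta$. Also $\|\mathbf h_{m+L}(e^{2\pi i}z)\|=\|\mathbf h_m(z)\|$. For $\beta_m\leq\arg z\leq\beta_{m+1}$ we have $\mathbf h_m=\mathbf h_{m+1}e^{S_0\Delta}K_me^{-S_0\Delta}$. Hence in that sector
$$
\log\|\mathbf h_m\|-\log\|\mathbf h_{m+1}\|=O\big(e^{-c|z|^{1+\kappa}}\big),
$$
with $c>0$ and the implied constant uniform along the sequence. Define
$$
u(z)=\max\big\{\log\|\mathbf h_m(z)\|+\Re(e^{i\beta_m}/z)\ :\ |\arg z-\beta_m|\leq\beta\big\}.
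$$
On the ray $\arg z=\beta_{m\pm1}$, the harmonic term of index $m\pm1$ exceeds that of index $m$ by $(1-\cos\beta)/|z|$. So there is an $R$, uniform along the sequence, such that for $|z|\geq R$ no term attains the maximum on the edges of its own sector. Hence $u$ is subharmonic for $|z|>R$. It is bounded above, so it is at most its maximum on $|z|=R$. It follows that
$$
\max_{|z|\leq2R}\|\mathbf y_1\|\leq C\max_{|z|\leq R}\|\mathbf y_1\|,
$$
with $C$ uniform along the sequence.

By Montel's theorem, after rescaling and passing to a subsequence, some component $y$ of $\mathbf y_1$ converges on $|z|<2R$ to a non-zero limit. Then $p=y^{(n)}/y$ converges on a small disc, so the subsequence is bounded. Applying this to every subsequence shows that the whole sequence is bounded. In particular $\nu$ is proper and injective, and by Theorem \ref{cyclic} it is a closed embedding.
\end{proof}

\section{Third Order Equations and Friezes}\label{frieze}

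From now on $n=3$ and $d\geq4$, and we consider only polynomials with $\mu=0$. Put
$$
\eta=e^{\pi i/3},\qquad\omega=e^{\pi i/(d+3)},\qquad c_*=\frac1{i\sqrt3}.
$$
We number the sectors so that $\Sect_m$ is bisected by $\arg z=m\pi/(d+3)$.

Let $v_m$ be the solution of $v'''=(-1)^{m+1}pv$ with
\begin{equation}\label{vm}
v_m\sim c_*\eta^mz^{-d/3}\exp(-\eta^{-m}S),\qquad \Big|\arg z-\frac{m\pi}{d+3}\Big|<\frac{4\pi}{d+3}.
\end{equation}
This is the solution recessive within $\pi/(d+3)$ of the bisector of $\Sect_m$, where \eqref{vm} determines it. Recessiveness forces it to be a multiple of a member of the canonical basis of each supersector meeting that region, and this gives the stated range. The asymptotics may be differentiated. For odd $m$ the function $v_m$ solves \eqref{ode}, and for even $m$ it solves the adjoint equation. By uniqueness, $v_{m+2(d+3)}=v_m$.

Solutions $y$ and $u$ of the two different equations have the constant, symmetric pairing
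$$
\langle y,u\rangle=y''u-y'u'+yu''.
$$
If $y_1,y_2$ solve one equation, then $W(y_1,y_2)=y_1y_2'-y_1'y_2$ solves the other, and $\langle y,W(y_1,y_2)\rangle$ is the Wronskian of $y_1,y_2,y$. Thus $W$ is a cross product, and
\begin{align}
\langle W(y_1,y_2),W(u_1,u_2)\rangle&=\langle y_1,u_1\rangle\langle y_2,u_2\rangle-\langle y_1,u_2\rangle\langle y_2,u_1\rangle,\label{binet}\\
W(W(y_1,y_2),u)&=\langle y_1,u\rangle y_2-\langle y_2,u\rangle y_1.\label{triple}
\end{align}
Using $\eta+\eta^{-1}=1$ and $\eta-\eta^{-1}=i\sqrt3$, we obtain from \eqref{vm}
\begin{equation}\label{wronskian}
W(v_{m-1},v_{m+1})=v_m,\qquad\langle v_m,v_{m+3}\rangle=1.
\end{equation}

For odd $m$, the canonical basis of the $m$th supersector is $v_{m-2},v_m,v_{m+2}$, up to order and constants independent of $p$. For even $m$ it is the dual of this basis. So each $K_m$, or its inverse, has entries which are fixed multiples of the numbers $\langle v_a,v_b\rangle$.

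\begin{definition}
The \emph{frieze} of $p$ is the array
$$
x_{r,j}=\langle v_{r+j},v_{r-3-j}\rangle,\qquad r\in\Z,\quad0\leq j\leq d.
$$
We call $x_r=(x_{r,j})_{1\leq j\leq d-1}$ its $r$th \emph{column}.
\end{definition}

By \eqref{binet} and \eqref{wronskian}, $x_{r,0}=x_{r,d}=1$ and
\begin{equation}\label{rule}
x_{r-1,j}\,x_{r+1,j}=x_{r,j}+x_{r,j-1}\,x_{r,j+1}\qquad(1\leq j\leq d-1).
\end{equation}
The next lemma is a case of the cluster structure described in \cite{mot}. We include the short proof.

\begin{lemma}\label{columns}
If the entries of $x_3$ and $x_4$ are non-zero, then the entries of the Stokes factors are given by fixed Laurent polynomials in them.
\end{lemma}

\begin{proof}
The basis $v_0,v_2,v_4$ has Wronskian $1$. In the coordinates given by this basis and its dual, $W$ is the standard cross product, and $v_1,v_3$ are known. By \eqref{triple} and \eqref{wronskian}, for $1\leq j\leq d$,
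$$
x_{3,j-1}v_{4+j}=x_{4,j}v_{2+j}+W(v_{3+j},v_{1-j}),\qquad
x_{4,j-1}v_{-j}=x_{3,j}v_{2-j}+W(v_{3+j},v_{1-j}).
$$
These determine the coordinates of $v_{-d},\dots,v_{d+4}$ recursively as Laurent polynomials. The one remaining vector is $v_{d+5}=W(v_{d+4},v_{-d})$.
\end{proof}

\begin{lemma}\label{symmetry}
Let $\bar p(z)=\overline{p(\bar z)}$ and $\tilde p(z)=\omega^{4d}\,\bar p(\omega^{-4}z)$. Then
$$
x_3(\tilde p)=\overline{x_4(p)},\qquad x_4(\tilde p)=\overline{x_3(p)}.
$$
If $p$ is an even polynomial, then $x_{r,j}=x_{r,d-j}$.
\end{lemma}

\begin{proof}
Put $p^{[k]}(z)=\omega^{-kd}p(\omega^kz)$. From \eqref{vm},
$$
v_{m+k}(\omega^kz;p)=\omega^kv_m(z;p^{[k]}),\qquad\overline{v_m(\bar z;p)}=-v_{-m}(z;\bar p).
$$
Hence $x_r(p^{[k]})=x_{r+k}(p)$ and $x_r(\bar p)=\overline{x_{3-r}(p)}$. As $\tilde p=\bar p^{\,[-4]}$, we get $x_r(\tilde p)=\overline{x_{7-r}(p)}$. Periodicity of the $v_m$ gives $x_{r+d+3,j}=x_{r,d-j}$, and $p^{[d+3]}=p$ when $p$ is even.
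\end{proof}

Finally we describe the action of $T$ when $3\mid d$. Put
$$
\epsilon_j=\frac{\sin(\pi j/3)}{\sin(\pi/3)}\in\{0,\pm1\},\qquad\text{so that}\qquad\epsilon_{j-1}+\epsilon_{j+1}=\epsilon_j.
$$
Conjugation by $T$ amounts to rescaling $v_m$ by factors $\lambda_m$ with $\lambda_{m-1}\lambda_{m+1}=\lambda_m$. This preserves \eqref{wronskian}, and it acts on the frieze by
\begin{equation}\label{torus}
x_{r,j}\mapsto t_r^{\epsilon_j}x_{r,j},\qquad t_r=\lambda_{r+1}/\lambda_{r-1}.
\end{equation}
The pair $(t_3,t_4)=(\lambda_4\lambda_2^{-1},\lambda_2^{-2}\lambda_4^{-1})$ can be any element of $(\C^*)^2$.

\section{Asymptotics Near a Chebyshev Polynomial}\label{wkb}

We work in a submanifold $V\subset\{\mu=0\}$ of $\cP_{3,d}$, and we fix an index set $J$ with $\dim V$ elements. There are three cases.
\begin{enumerate}
\item[(I)] If $d$ is odd and $3\nmid d$, then $V=\cP_{3,d}$ and $J=\{1,\dots,d-1\}$.
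\item[(II)] If $d$ is even, then $V$ is the set of even polynomials and $J=\{1,\dots,d/2\}$.
\item[(III)] If $d\equiv3\pmod6$, then $V=\{\mu=0\}$ and $J=\{2,\dots,d-1\}$.
\end{enumerate}
In Case (III), $V$ is smooth because $\mu=0$ expresses $c_{2d/3-1}$ as a polynomial in the higher coefficients.

Let $P_0$ be the monic Chebyshev polynomial, defined by $P_0(w+w^{-1})=w^d+w^{-d}$. Its zeros $a_1>\dots>a_d$ are real. They cut $\R$ into intervals $\mathcal I_0,\dots,\mathcal I_d$, numbered from the right, and $2\cos(\pi j/d)\in\mathcal I_j$. For $|w|>1$ we have $P_0^{1/3}dz=dG_0$, where
\begin{equation}\label{cheb}
G_0=\sum_{l\geq0}\binom{1/3}{l}\Big(\frac{w^{b_l+1}}{b_l+1}-\frac{w^{b_l-1}}{b_l-1}\Big),\qquad b_l=\frac d3-2dl.
\end{equation}
No logarithm occurs since $d\geq4$. So $\mu(P_0)=0$, and $P_0\in V$.

For $P\in V$ near $P_0$, let $S_\pm$ be the continuations of $S$ from $0<\pm\arg z<\pi$ to the closed upper and lower half-planes, with small discs around the $a_j$ removed. Put $\chi_\pm=S_\pm'$. On $\mathcal I_j$ we have $\eta^{-j}\chi_+=\eta^j\chi_-$, so
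$$
\Pi_j(P)=\big(\eta^{-j}S_+-\eta^jS_-\big)\big|_{\mathcal I_j}
$$
is a constant, holomorphic in $P$. Since $\mu=0$, we have $\Pi_0=\Pi_d=0$. For real $P$ we have $\Pi_j=2ik_j$, where $k_j=\Im(\eta^{-j}S_+)|_{\mathcal I_j}$.

The hypothesis $d\geq 4$ is crucial for the sign in the next lemma.

\begin{lemma}\label{positive}
There are constants $K>0$ and $K'\in\R$ with $k_j(P_0)=K\sin(\pi j/d)+K'\epsilon_j$. In Cases \textup{(I)} and \textup{(II)}, $K'=0$.
\end{lemma}

\begin{proof}
As a function of $z$, the series $G_0$ is $z^{1+d/3}$ times a real power series in $z^{-2}$. It can have a constant term only in Case (III). So $S-G_0$ is a real constant, which vanishes in the other two cases, and this constant contributes $K'\epsilon_j$. The series \eqref{cheb} converges absolutely on $|w|=1$. Setting $w=e^{\pi ij/d}$ gives
$$
\Im(\eta^{-j}G_0)=K\sin\frac{\pi j}d,\qquad K=\sum_{l\geq0}\binom{1/3}l\frac{2b_l}{b_l^2-1}.
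$$
Since $b_0=d/3>1$, the first term exceeds $6/d$. For $l\geq1$ we have $|2b_l/(b_l^2-1)|<2/d$, and $\sum_{l\geq1}\big|\binom{1/3}l\big|=1$. Hence $K>0$.
\end{proof}

Put $Z_j=\Pi_{j-1}-\Pi_j+\Pi_{j+1}$ for $1\leq j\leq d-1$.

\begin{lemma}\label{periods}
The functions $Z_j$, $j\in J$, are local coordinates on $V$ at $P_0$.
\end{lemma}

\begin{proof}
Let $\dot P$ be a tangent vector at $P_0$ with $\dot Z_j=0$ for all $1\leq j\leq d-1$. Since $\dot\Pi_0=0$, there is a constant $\sigma$ with $\dot\Pi_j=\sigma(\eta^{-j}-\eta^j)$ for $0\leq j\leq d$. So the two functions $(\dot S_\pm-\sigma)/\chi_\pm$ agree on every $\mathcal I_j$, and they define a holomorphic function on $\C\setminus\{a_1,\dots,a_d\}$. Since $\dot S_\pm'=\dot P/(3\chi_\pm^2)$ is integrable at $a_j$, this function is $O(|z-a_j|^{-1/3})$ there, and so it is entire. Since $\deg\dot P\leq d-2$, it tends to $0$ at infinity. It therefore vanishes, and $\dot P=0$.

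It remains to note that the $Z_j$ with $j\in J$ determine the others linearly. In Case (II), the identities $S_\pm(-z)=\eta^{\pm(d+3)}S_\mp(z)$ give $\Pi_{d-j}=\Pi_j$, and so $Z_{d-j}=Z_j$. In Case (III), $\sum_j\epsilon_jZ_j=0$ and $\epsilon_1=1$.
\end{proof}

For large $\lambda>0$ we now put
\begin{equation}\label{scaling}
p(z)=\lambda^dP(z/\lambda)\in V,\qquad N=\lambda^{1+d/3}.
\end{equation}

\begin{proposition}\label{asymptotics}
For $r\in\{2,3\}$ and $1\leq j\leq d-1$,
$$
x_{r,j}(p)=\exp\big(-N\eta^{-r}\Pi_j(P)\big)\big(1+O(1/N)\big)
$$
as $N\to\infty$, uniformly for $P$ in a neighborhood of $P_0$ in $V$.
\end{proposition}

\begin{proof}
Write $\chi=\eta^{-j}\chi_+=\eta^j\chi_-$ and $\tau=\eta^{-j}S_+=\eta^jS_-+\Pi_j$. These are holomorphic on the union of the two half-planes glued along $\mathcal I_j$, away from the small discs, and $d\tau=\chi\,dz$.

We first construct a path. For $P=P_0$, the function $\chi$ is positive on $\mathcal I_j$. Let $\gamma(s)$ solve $\gamma'=e^{5\pi i/6}/\chi(\gamma)$ with $\gamma(0)\in\mathcal I_j$. The angle $\phi=\arg\gamma'$ satisfies $\phi'=-\Im(\gamma'P_0'/3P_0)$, and $\Im(P_0'/P_0)<0$ in the upper half-plane. There $\phi'>0$ when $\phi=0$, and $\phi'<0$ when $\phi=\pi$. So $0<\phi<\pi$ for all $s\geq0$, and $\Im\gamma$ increases. Since $\tau(\gamma(s))=e^{5\pi i/6}s+\text{const}$, the path tends to infinity, and
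$$
\frac{(j+\frac52)\pi}3-\Big(1+\frac d3\Big)\arg\gamma=\phi-\arg\gamma+o(1)
$$
tends to a multiple of $2\pi$. As $|\phi-\arg\gamma|<\pi$, this multiple is zero. The same argument applies to $\overline{\gamma(-s)}$, with $\pi/6$ in place of $5\pi/6$. Thus $\gamma$ meets $\R$ only at $s=0$, and
$$
\arg\gamma(s)\to\frac{(j+\frac52)\pi}{d+3}\quad(s\to+\infty),\qquad
\arg\gamma(s)\to-\frac{(j+\frac12)\pi}{d+3}\quad(s\to-\infty).
$$
We use this same path for all $P$ near $P_0$. Then $d\tau/ds$ is uniformly close to $e^{5\pi i/6}$.

Let $a=r+j$, $b=r-3-j$ and $\vartheta=\eta^{-r}$. For $U_m(z)=\lambda^{d/3}v_m(\lambda z)$, put
$$
\mathbf w_m=\Big(\chi U_m,\ \frac{U_m'}N,\ \frac{U_m''}{N^2\chi}\Big)^{t}.
$$
Then $x_{r,j}=\mathbf w_a^t\,\mathsf J\,\mathbf w_b$, where $\mathsf J$ is antidiagonal with entries $1,-1,1$. The two ends of $\gamma$ lie in the ranges of \eqref{vm} for $a$ and $b$ respectively. So, for fixed $N$ and $P$,
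\begin{align}
e^{N\vartheta\tau}\mathbf w_a&\to c_*\eta^r(1,-\vartheta,\vartheta^2)^t&&(s\to+\infty),\label{enda}\\
e^{-N\vartheta(\tau-\Pi_j)}\mathbf w_b&\to\mathbf u_0:=-c_*\eta^r(1,\vartheta,\vartheta^2)^t&&(s\to-\infty).\label{endb}
\end{align}
The vector $\mathbf w_b$ satisfies
$$
\frac{d\mathbf w_b}{d\tau}=(NC+qD)\mathbf w_b,\qquad
C=\begin{pmatrix}0&1&0\\0&0&1\\(-1)^r&0&0\end{pmatrix},\quad D=\diag(1,0,-1),\quad q=\frac{\chi'}{\chi^2}.
$$
Along $\gamma$ we have $q=O((1+|s|)^{-1})$ and $dq/d\tau=O((1+|s|)^{-2})$. The matrix $C$ has distinct eigenvalues, and $\mathrm{tr}(DC^l)=0$ for all $l$. So there is a constant matrix $B$ with $[C,B]=-D$. Substituting $\mathbf w_b=e^{N\vartheta(\tau-\Pi_j)}(I+qB/N)\mathbf u$ gives
$$
\frac{d\mathbf u}{ds}=\Big(N(C-\vartheta)\frac{d\tau}{ds}+\mathcal R\Big)\mathbf u,\qquad\int_\R\|\mathcal R\|\,ds=O(1/N).
$$

For $r=2,3$ we have $\vartheta e^{5\pi i/6}=e^{\pm\pi i/6}$. Hence $\vartheta\,d\tau/ds$ has the largest real part among the eigenvalues of $C\,d\tau/ds$. Since $C$ is unitary, the matrix $E(s,s')=\exp\big(N(C-\vartheta)(\tau(s)-\tau(s'))\big)$ has norm at most $1$ for $s\geq s'$. It fixes $\mathbf u_0$. By \eqref{endb} and variation of constants,
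$$
\mathbf u(s)=\mathbf u_0+\int_{-\infty}^sE(s,s')\mathcal R(s')\mathbf u(s')\,ds'.
$$
Gronwall's inequality gives $\mathbf u=\mathbf u_0+O(1/N)$ on all of $\gamma$. Now let $s\to+\infty$ in the constant $\mathbf w_a^t\mathsf J\mathbf w_b$. By \eqref{enda} and $-3c_*^2\eta^{2r}\vartheta^2=1$, it equals $e^{-N\vartheta\Pi_j}(1+O(1/N))$.
\end{proof}

\section{Proof of Theorem \ref{double}}\label{final}

Put $X_j=x_{3,j-1}x_{3,j+1}/x_{3,j}$. The frieze rule \eqref{rule} reads
\begin{equation}\label{key}
x_{2,j}\,x_{4,j}=x_{3,j}(1+X_j).
\end{equation}
Near a large Chebyshev polynomial, $x_2$ is exponentially small and the entries of $x_3$ are of unit size (in Case (III), up to the action of $T$). So an exponentially small adjustment of the $X_j$ near $-1$ can give $x_4$ any bounded value. We will arrange that $x_4=\overline{x_3}$, up to the action of $T$ in Case (III).

\begin{proof}[Proof of Theorem \ref{double}]
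\emph{Step 1: a base point.} We choose a real $P_1\in V$ close to $P_0$ and write $k_j=k_j(P_1)$. In Cases (I) and (II) we take $P_1=P_0$, so that all $k_j>0$ by Lemma \ref{positive}.

In Case (III), Lemma \ref{positive} shows that for any real $P_1$ close to $P_0$,
$$
k_j>0\ \text{ if }\epsilon_j=0,\qquad k_j+k_l>0\ \text{ if }\epsilon_j=1\text{ and }\epsilon_l=-1.
$$
We also require $k_j\neq k_l$ whenever $j\neq l$ and $\epsilon_j=\epsilon_l$. This holds for generic real $P_1$. Indeed, the linear map $\Pi\mapsto Z$ on $\C^{d-1}$ has kernel $\C\epsilon$. So for such $j,l$ the difference $\Pi_j-\Pi_l$ is a non-zero linear function of the coordinates in Lemma \ref{periods}.

\emph{Step 2: a small polydisc.} The numbers $NZ_j(P_1)$ are purely imaginary. For $j\in J$, let $\xi_j^*$ be an odd multiple of $\pi i$ nearest to $NZ_j(P_1)$. By Lemma \ref{periods}, for large $N$ the functions $\xi_j=NZ_j(P)-\xi_j^*$ identify a set $\mathcal D_N\subset V$ with the closed unit polydisc in $\C^J$. On this set $P=P_1+O(1/N)$. We define $p$ by \eqref{scaling}. Since $-\eta^{-3}=1$ and $-\eta^{-2}=\eta$, Proposition \ref{asymptotics} gives, uniformly on $\mathcal D_N$,
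\begin{equation}\label{sizes}
|x_{3,j}|\asymp1,\qquad|x_{2,j}|\asymp e^{-\sqrt3Nk_j}\qquad(1\leq j\leq d-1).
\end{equation}
It also gives $X_j=-\exp(\xi_j+\varepsilon_j(\xi))$ for $j\in J$, with $\varepsilon_j$ continuous and $O(1/N)$.

\emph{Step 3: the target values.} On $\mathcal D_N$ define
$$
w_j=x_{2,j}\,\overline{x_{3,j}}/x_{3,j},\qquad\delta_j=t^{\epsilon_j}w_j,
$$
where $t:\mathcal D_N\to\C^*$ is a continuous function chosen as follows. In Cases (I) and (II), $t=1$, and $\delta_j\to0$ uniformly by \eqref{sizes}.

In Case (III), let $a$ minimize $k_j$ among the indices with $\epsilon_j=1$, and let $b$ do so among those with $\epsilon_j=-1$. Choose a continuous square root $t_0$ of $w_b/w_a$ on $\mathcal D_N$, and put $w_0=t_0w_a$. Then $w_0^2=w_aw_b\to0$. Let $t=ut_0$ with $|u-1|\leq\frac12$. Then $\delta_a=uw_0$ and $\delta_b=w_0/u$. By Step 1, all other $\delta_j$ with $\epsilon_j\neq0$ are $o(w_0)$, and those with $\epsilon_j=0$ tend to $0$. Hence
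$$
w_0^{-1}\sum_j\epsilon_j\log(1-\delta_j)=u^{-1}-u+o(1)
$$
uniformly. By Rouch\'e's theorem, for large $N$ the left side has a unique zero $u$ in the disc, and this zero depends continuously on $P$. With this choice of $t$, all $\delta_j\to0$ uniformly and
\begin{equation}\label{relation}
\prod_j(1-\delta_j)^{\epsilon_j}=1.
\end{equation}

\emph{Step 4: a fixed point.} For large $N$, the continuous map
$$
\xi\mapsto\big(\log(1-\delta_j(\xi))-\varepsilon_j(\xi)\big)_{j\in J}
$$
sends the closed unit polydisc into itself. By Brouwer's theorem it has a fixed point. Let $p_N$ be the corresponding polynomial. For this polynomial,
\begin{equation}\label{tuned}
1+X_j=\delta_j
\end{equation}
for all $j\in J$.

We claim that \eqref{tuned} holds for all $1\leq j\leq d-1$. In Case (II) this follows from the symmetry $x_{r,j}=x_{r,d-j}$ of Lemma \ref{symmetry}. In Case (III), the definition of the $X_j$ gives $\prod_jX_j^{\epsilon_j}=1$, and $\sum_j\epsilon_j=2$. So $\prod_j(-X_j)^{\epsilon_j}=1$, and comparison with \eqref{relation} gives \eqref{tuned} for $j=1$.

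Since $x_{2,j}\neq0$, equations \eqref{key} and \eqref{tuned} now give
\begin{equation}\label{reflect}
x_{4,j}(p_N)=t^{\epsilon_j}\,\overline{x_{3,j}(p_N)}\qquad(1\leq j\leq d-1).
\end{equation}

\emph{Step 5: conclusion.} Let $\tilde p_N$ be the polynomial associated with $p_N$ in Lemma \ref{symmetry}. By that lemma and \eqref{reflect},
$$
x_{3,j}(\tilde p_N)=\bar t^{\,\epsilon_j}x_{3,j}(p_N),\qquad x_{4,j}(\tilde p_N)=t^{-\epsilon_j}x_{4,j}(p_N).
$$
All these numbers are non-zero. In Cases (I) and (II) we have $t=1$, and Lemma \ref{columns} gives $\nu(\tilde p_N)=\nu(p_N)$. In Case (III), Lemma \ref{columns} and \eqref{torus} show that the two are $T$-conjugate.

By \eqref{sizes} and \eqref{reflect}, the entries of $x_3(p_N)$ and $x_4(p_N)$ stay in a compact subset of $\C^*$. In Case (III) this holds after acting by \eqref{torus} with $(t_3,t_4)=(1,t^{-1})$. Lemma \ref{columns} then gives the asserted boundedness of the Stokes data.

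Finally, the zeros of $p_N$ are $\lambda$ times numbers converging to the real zeros of $P_1$, which are not all $0$. The zeros of $\tilde p_N$ are obtained from them by complex conjugation and multiplication by the non-real number $\omega^4$. Thus both sequences tend to infinity, and $\tilde p_N\neq p_N$ for all large $N$.
\end{proof}

\end{document}
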